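\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gu}{\mathfrak{g}}
\newcommand{\vv}[1]{\langle#1\rangle}
\newcommand{\ww}[1]{\langle\langle#1\rangle\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\title[A short proof of the mean field representation]{A Short Proof of the Hamiltonian Mean Field Representation of the Navier-Stokes Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hochgerner's theorem that the incompressible Navier-Stokes equation on the torus is equivalent to a stochastic Hamiltonian mean field system. The Lie derivatives along a cosine mode and the matching sine mode of the noise are obtained by rotating a pair of commuting operators, one of which has square zero. The It\^o correction thereby reduces to $\cos^2+\sin^2=1$. The same formula yields the moment bound that is needed to take expectations.
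\end{abstract}

\section*{Introduction}
There are two common ways to obtain a viscous fluid as the average of a random ideal one:
\begin{enumerate}[\upshape (1)]
\item
Lagrangian: Noise is added to the particle paths, the initial velocity is carried along the resulting flow, and the outcome is averaged. See \cite{CI08,E10,FaL18,Z10}.
\item
Eulerian: The momentum solves a stochastic transport equation whose drift velocity is the expectation of the momentum itself. See \cite{DHL20,H17}.
\end{enumerate}
The main theorem of Hochgerner \cite[Theorem~3.4]{H18} joins these descriptions in one Hamiltonian system on the torus, driven by all divergence free Fourier modes $X_\alpha$. It says that the mean fields of this system are the solutions of
\begin{equation}\label{e:nse}
 \partial_t u=-P\nabla_uu+\eta\Delta u,\qquad \dv u=0,
\end{equation}
where $\eta>0$ is the viscosity and $P$ is the Leray-Hodge projection. This note gives a simpler proof of both directions.

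The work lies in showing that the noise produces the Laplacian, although the $X_\alpha$ stretch the momentum as well as transport it. In \cite{H18} this is done by expanding the It\^o correction term by term, and in \cite{FaL18} by decomposing the Hodge Laplacian on differential forms. We replace these arguments by one observation. Let $a\perp k$ and $\theta=\vv{k,x}$. The Lie derivatives along $a\cos\theta$ and $a\sin\theta$ are
\[
 \cos\theta\,\partial_a+\sin\theta\,N
 \qquad\text{and}\qquad
 \sin\theta\,\partial_a-\cos\theta\,N,
\]
where $N$ is the matrix $ak^\top$. All factors commute and $N^2=0$, so the squares add up to $\partial_a^2$.

The rest is finite dimensional It\^o calculus and Gronwall's lemma. We use no pressure terms, no It\^o-Wentzell formula, no calculus on the diffeomorphism group and no parabolic theory. None of the lemmas of \cite{H18} is needed.

\subsubsection*{Description of contents}
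Section~\ref{sec:prel} introduces the phase space, the noise and the flow. Section~\ref{sec:main} states and proves the theorem. Section~\ref{sec:comp} compares the argument with earlier ones and says which steps are taken from them. Section~\ref{sec:conc} is a summary.

\section{Preliminaries: phase space and stochastic flow}\label{sec:prel}

\subsection{Phase space}
Let $M=\R^n/2\pi\Z^n$ and $s>1+n/2$. (For period $1$, replace the lattice $\Z^n$ of wave vectors by $2\pi\Z^n$ throughout.) We write $\gu_0^r$ for the divergence free vector fields of class $H^r$, and $G_0^s$ for the volume preserving $H^s$-diffeomorphisms. The $L^2$ product and norm are $\ww{.,.}$ and $\|.\|$.

For a divergence free $C^1$ field $X$, the Lie derivative and its $L^2$ adjoint are
\[
 L_X\varphi=\nabla_X\varphi-\nabla_\varphi X,\qquad
 L_X^*\xi=-\nabla_X\xi-(DX)^\top\xi .
\]
If $\varphi$ is smooth and divergence free, then $L_X\varphi$ is divergence free. For a volume preserving $C^1$-diffeomorphism $g$ with inverse $h$, the transposed adjoint actions of \cite{H18} are
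\[
 \ad^\top(X).\xi=PL_X^*\xi,\qquad
 \Ad^\top(g).\xi=P\big((Dh)^\top(\xi\circ h)\big).
\]
Put $g^*\varphi=(Dg)^{-1}(\varphi\circ g)$. For divergence free $\varphi$, partial integration and a change of variables give
\begin{equation}\label{e:dual}
 \ww{\ad^\top(X).\xi,\varphi}=\ww{\xi,L_X\varphi},\qquad
 \ww{\Ad^\top(g).\xi,\varphi}=\ww{\xi,g^*\varphi}.
\end{equation}
The symplectic form on $G_0^s\times\gu_0^s$ is, in the right trivialization,
\[
 \Omega_{(g,\xi)}\big((\dot g_1,\dot\xi_1),(\dot g_2,\dot\xi_2)\big)
 =\ww{\dot\xi_2,\dot g_1}+\ww{\ad^\top(\dot g_1).\xi-\dot\xi_1,\dot g_2}.
\]
Thus the function $\ww{\xi,X}$ has the Hamiltonian vector field $(X,\ad^\top(X).\xi)$.

\subsection{The noise}
Let $\Z^n_+$ contain one element of each pair $\pm k$ in $\Z^n\setminus\{0\}$. For each $k\in\Z^n_+$ choose $n-1$ pairwise orthogonal vectors $a\perp k$ of length $|k|^{-s}$. The family $(X_\alpha)$ consists of the constant fields $e_1,\dots,e_n$ and, for each $(k,a)$, the two fields
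\[
 A=a\cos\vv{k,x},\qquad B=a\sin\vv{k,x}.
\]
Since $a\perp k$, we have $\dv X_\alpha=0$ and $\nabla_{X_\alpha}X_\alpha=0$. Abbreviate $L_\alpha=L_{X_\alpha}$ and set
\[
 c=1+\frac{n-1}{n}\sum_{k\in\Z^n_+}|k|^{-2s},\qquad
 \kappa=(n-1)\sum_{k\in\Z^n_+}|k|^{2-2s},\qquad
 \nu=\sqrt{2\eta/c}.
\]
Because $s>1+n/2$, these series converge, and $\sum\|X_\alpha\|^2_{C^{1,\epsilon}}<\infty$ for small $\epsilon>0$. The $W^\alpha$ are independent Brownian motions on a filtered probability space. Stratonovich and It\^o differentials are written $\delta$ and $d$.

\subsection{The stochastic flow}
Throughout, $u:[0,T]\to\gu_0^s$ is a continuous curve. (In \cite[Section~3.1]{H18} it is assumed to be a smooth curve.) Let $U=\sup_{t,x}(|u|+|Du|)$, and consider
\begin{equation}\label{e:flow}
 \delta g_t=\Big(u_t\,\delta t+\nu\sum X_\alpha\,\delta W^\alpha_t\Big)\circ g_t,
 \qquad g_0=\mathrm{id}.
\end{equation}
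Since $\nabla_{X_\alpha}X_\alpha=0$, the It\^o form has the same coefficients.

We quote the following from Kunita \cite[Section~4.6]{K90}. Suppose the drift of an It\^o equation on $M$ is bounded in $C^{1,\epsilon}$ and the $C^{1,\epsilon}$ norms of the noise fields are square summable. Then the solution is pathwise unique, it has a version which is a continuous process of $C^1$-diffeomorphisms, and its Jacobian solves the differentiated equation. This applies to \eqref{e:flow}. By uniqueness, a strong solution in $G_0^s$, as assumed in \cite{H18}, coincides with this flow.

Lift a field $X$ to $M\times\mathrm{GL}(n)$ by $\wt X(x,J)=(X(x),DX(x)J)$. For fixed $x$, the process $Z_t=(g_t(x),Dg_t(x))$ solves $dZ=\wt u\,dt+\nu\sum\wt X_\alpha\,dW^\alpha$. The derivative of $\wt X_\alpha$ along itself is the lift of $\nabla_{X_\alpha}X_\alpha=0$. So It\^o's formula for a smooth function $F$ reads
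\begin{equation}\label{e:jet}
 dF(Z)=\Big(\wt uF+\frac{\nu^2}{2}\sum\wt X_\alpha\wt X_\alpha F\Big)(Z)\,dt
 +\nu\sum(\wt X_\alpha F)(Z)\,dW^\alpha .
\end{equation}
For $F=\det J$ we have $\wt XF=(\dv X)F$. Hence $g_t$ preserves volume.

\section{The mean field system}\label{sec:main}

\subsection{The equations}
The stochastic Hamiltonian system with Hamiltonians $\ww{\xi,u_t}$ and $\nu\ww{\xi,X_\alpha}$ consists of \eqref{e:flow} and
\begin{equation}\label{e:lin}
 \delta\xi_t=\ad^\top(u_t).\xi_t\,\delta t
 +\nu\sum\ad^\top(X_\alpha).\xi_t\,\delta W^\alpha_t,\qquad \xi_0=u_0 .
\end{equation}
The \emph{mean field system} is \eqref{e:lin} together with the condition $u_t=E[\xi_t]$.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{e:lin} is a continuous adapted process $\xi$ in $\gu_0^1$ with $\xi_0=u_0$ such that, for every smooth divergence free $\varphi$,
\begin{equation}\label{e:strat}
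 \delta\ww{\xi_t,\varphi}=\ww{\xi_t,L_{u_t}\varphi}\,\delta t
 +\nu\sum\ww{\xi_t,L_\alpha\varphi}\,\delta W_t^\alpha .
\end{equation}
As usual, the Stratonovich term is the It\^o integral plus a process of finite variation, namely half the covariation. A solution is \emph{strong} if it is continuous in $\gu_0^s$.
\end{definition}

By \eqref{e:dual}, Equation~\eqref{e:strat} is just \eqref{e:lin} paired with $\varphi$. So the strong solutions are those of \cite{H18}, where the right hand side of \eqref{e:lin} is also read in a weaker Sobolev space than $\xi$. Expectations are taken in $L^2$. They agree with expectations in $H^s$ whenever the latter exist.

\subsection{The It\^o correction}

\begin{lemma}\label{lem:rot}
For smooth $\varphi$ and for $\xi$ of class $H^1$,
\[
 \sum L_\alpha^2\varphi=c\,\Delta\varphi
 \qquad\text{and}\qquad
 \sum\|L_\alpha^*\xi\|^2\le c\,\|\nabla\xi\|^2+\kappa\|\xi\|^2 .
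\]
\end{lemma}

\begin{proof}
Fix $(k,a)$ and put $\theta=\vv{k,x}$, $\partial_a=\vv{a,\nabla}$ and $N=ak^\top$. By the definition of $L$,
\begin{equation}\label{e:rot}
 L_A=\cos\theta\,\partial_a+\sin\theta\,N,\qquad
 L_B=\sin\theta\,\partial_a-\cos\theta\,N .
\end{equation}
Since $a\perp k$, we have $\partial_a\theta=0$ and $N^2=0$. So the operators $\partial_a$, $N$, $\cos\theta$, $\sin\theta$ commute, and
\[
 L_A^2+L_B^2=\partial_a^2+N^2=\partial_a^2,\qquad
 |L_A^*\xi|^2+|L_B^*\xi|^2=|\partial_a\xi|^2+|N^\top\xi|^2 .
\]
It remains to sum over $(k,a)$ and to add the constant fields. The series converge absolutely, as $L_A^2\varphi$ and $L_B^2\varphi$ are $O(|k|^{1-2s})$, and $\sum|N^\top\xi|^2\le\kappa|\xi|^2$. In both sums the derivative terms have the coefficient matrix
\[
 I+\sum_{(k,a)}aa^\top=I+\frac12\sum_{k\neq0}|k|^{-2s}\Big(I-\frac{kk^\top}{|k|^2}\Big).
\]
This matrix is invariant under permutations and sign changes of the coordinates. Hence it is a multiple of $I$, and the trace shows that it is $cI$.
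\end{proof}

Replacing $\varphi$ by $L_\alpha\varphi$ in \eqref{e:strat} shows that the covariation of $\ww{\xi,L_\alpha\varphi}$ with $W^\alpha$ is $\nu\int\ww{\xi,L_\alpha^2\varphi}\,dt$. Since $\nu^2c=2\eta$, the lemma turns \eqref{e:strat} into
\begin{equation}\label{e:ito}
 d\ww{\xi_t,\varphi}=\ww{\xi_t,L_{u_t}\varphi+\eta\Delta\varphi}\,dt
 +\nu\sum\ww{\xi_t,L_\alpha\varphi}\,dW_t^\alpha .
\end{equation}
Conversely, \eqref{e:ito} gives the same covariation and therefore implies \eqref{e:strat}.

The next lemma ensures that the stochastic integral in \eqref{e:ito} has mean zero, a point that is taken for granted in \cite{H18}. Let $\Pi$ be the $L^2$ projection onto the divergence free trigonometric polynomials of degree at most $R$.

\begin{lemma}\label{lem:mom}
Every solution of \eqref{e:lin} satisfies $\sup_{t\le T}E\|\xi_t\|^2<\infty$.
\end{lemma}

\begin{proof}
Apply It\^o's formula to the finitely many Fourier coefficients of $\Pi\xi$. By \eqref{e:ito}, the drift of $\|\Pi\xi\|^2$ is
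\[
 2\ww{\xi,L_u\Pi\xi}-2\eta\|\nabla\Pi\xi\|^2+\nu^2\sum\|\Pi L_\alpha^*\xi\|^2 .
\]
Stop at the time $\tau$ when $\|\xi\|_{H^1}$ first exceeds a given large level, take expectations, and let $R\to\infty$ by dominated convergence. We have $\ww{\xi,L_u\xi}=-\ww{\xi,\nabla_\xi u}\le U\|\xi\|^2$, and by Lemma~\ref{lem:rot} the gradient terms cancel. Thus
\[
 E\|\xi_{t\wedge\tau}\|^2\le\|u_0\|^2+(2U+\nu^2\kappa)\int_0^tE\|\xi_{r\wedge\tau}\|^2\,dr .
\]
Now use the lemmas of Gronwall and Fatou.
\end{proof}

\subsection{Equivalence with the Navier-Stokes equation}

\begin{theorem}[{\cite[Theorem~3.4]{H18}}]\label{thm:main}
Let $u:[0,T]\to\gu_0^s$ be continuous.
\begin{enumerate}[\upshape (1)]
\item
If $\xi$ solves \eqref{e:lin} and $u_t=E[\xi_t]$, then $u$ solves the Navier-Stokes equation~\eqref{e:nse} on $[0,T]$.
\item
Conversely, let $u$ solve \eqref{e:nse}, let $g$ be the flow \eqref{e:flow}, and put $\zeta_t=\Ad^\top(g_t).u_0$. Then $(g,\zeta)$ solves the Hamiltonian system \eqref{e:flow}, \eqref{e:lin}, and $E[\zeta_t]=u_t$. Hence $\zeta$ solves the mean field system. If $g$ is continuous in $G_0^s$, then $\zeta$ is a strong solution.
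\end{enumerate}
\end{theorem}

Equation~\eqref{e:nse} is understood in $H^{s-2}$. In particular, Part (2) covers all smooth solutions.

\begin{proof}
Let $\xi$ be any solution of \eqref{e:lin}. By Lemma~\ref{lem:mom} and $\sum\|L_\alpha\varphi\|^2<\infty$, the stochastic integral in \eqref{e:ito} is a martingale. So $v=E[\xi]$ is bounded in $L^2$ and, for all smooth divergence free $\varphi$,
\begin{equation}\label{e:mean}
 \ww{v_t,\varphi}=\ww{v_0,\varphi}+\int_0^t\ww{v_r,L_{u_r}\varphi+\eta\Delta\varphi}\,dr .
\end{equation}
Further, $\ww{u,\nabla_\varphi u}=\frac12\int_M\nabla_\varphi|u|^2\,dx=0$, whence $\ww{u,L_u\varphi}=-\ww{\nabla_uu,\varphi}$. Therefore $u$ satisfies \eqref{e:mean} if and only if it solves \eqref{e:nse}.

\smallskip
Ad (1). Here $v=u$, and we are done.

\smallskip
Ad (2). The function $F_\varphi(x,J)=J^{-1}\varphi(x)$ satisfies $F_\varphi(Z_t)=g_t^*\varphi(x)$ and
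\[
 \wt XF_\varphi=J^{-1}(\nabla_X\varphi-\nabla_\varphi X)=F_{L_X\varphi}.
\]
So \eqref{e:jet} and Lemma~\ref{lem:rot} give, at each $x$,
\[
 d(g_t^*\varphi)=g_t^*(L_{u_t}\varphi+\eta\Delta\varphi)\,dt
 +\nu\sum g_t^*(L_\alpha\varphi)\,dW_t^\alpha .
\]
Integrate this against $u_0$ over $M$. The stochastic Fubini theorem applies, since $\sum\sup_{t,x}|g_t^*L_\alpha\varphi|^2<\infty$ almost surely. By \eqref{e:dual}, the result is \eqref{e:ito} for $\zeta$.

To check the regularity of $\zeta$, write $h_t=g_t^{-1}$. The one-form $\zeta_t^\flat$ differs from $\sum_j(u_0^j\circ h_t)\,\mathrm{d}h_t^j$ by an exact form, so its exterior derivative is
\[
 \mathrm{d}\zeta_t^\flat=\sum_j\mathrm{d}(u_0^j\circ h_t)\wedge\mathrm{d}h_t^j
\]
in the sense of distributions. The right hand side is continuous in $(t,x)$. If $g$ is continuous in $G_0^s$, it is continuous in $H^{s-1}$, because inversion and composition are continuous in $H^s$ \cite{EM70,IKT13} and $H^{s-1}$ is an algebra. For divergence free $\zeta$, Parseval's identity shows that $\|\zeta\|_{H^r}$ is equivalent to $\|\zeta\|+\|\mathrm{d}\zeta^\flat\|_{H^{r-1}}$. Thus $\zeta$ is continuous in $\gu_0^1$, respectively in $\gu_0^s$, and it solves \eqref{e:lin}.

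Finally, $E[\zeta]$ and $u$ both satisfy \eqref{e:mean}. So does their difference $w$, which is bounded in $L^2$ and has $w_0=0$. Hence, for almost all $t$,
\begin{align*}
 \partial_t\|\Pi w\|^2
 &=2\ww{w,L_u\Pi w}-2\eta\|\nabla\Pi w\|^2\\
 &\le2U\|w\|\big(\|w\|+\|\nabla\Pi w\|\big)-2\eta\|\nabla\Pi w\|^2
 \le\Big(2U+\frac{U^2}{2\eta}\Big)\|w\|^2 .
\end{align*}
Integrate in time and let $R\to\infty$. Gronwall's lemma gives $w=0$.
\end{proof}

The fixed point characterization of \cite[Corollary~3.5]{H18} follows as well.

\begin{corollary}
A continuous curve $u$ in $\gu_0^s$ solves \eqref{e:nse} if and only if $u_t=E[\Ad^\top(g_t).u_0]$ for all $t$, where $g$ is the flow \eqref{e:flow} with drift $u$.
\end{corollary}

\begin{proof}
Necessity is Part (2). The proof that $\zeta$ solves \eqref{e:lin} did not use \eqref{e:nse}, so Part (1) gives sufficiency.
\end{proof}

\section{Comparison with other approaches}\label{sec:comp}

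\subsection{Comparison with Hochgerner \cite{H18}}
The original proof applies the noise operators twice to the momentum and obtains four sums. One is evaluated by an identity quoted from \cite{CS09}, the other three are shown separately to vanish, and a further computation removes the pressure potentials. Formula~\eqref{e:rot} replaces all of this, and it also proves the quoted identity (omit $N$).

For the converse, \cite{H18} differentiates the adjoint action along a process in $G_0^s$. We need only the $C^1$ flow, which always exists. This is useful because $\|X_\alpha\|_{H^s}$ does not tend to zero, so the noise itself is not $H^s$-valued. The closing Gronwall argument is the one of \cite{H18}. We have inserted the cutoff $\Pi$ so that no derivative of $E[\zeta]$ is required.

Two misprints have been corrected in our statement. The factor $\nu$ is missing from the Hamiltonian form of the system in \cite{H18}, and the reference that defines the flow in Part (2) points there to the momentum equation.

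\subsection{Comparison with Fang and Luo \cite{FaL18}}
This is the closest earlier argument. Fang and Luo extend the formula of Constantin and Iyer \cite{CI08} to manifolds. The idea of pulling back divergence free test fields, which removes the projection, is taken from their paper. Following Zhang \cite{Z10}, they also reduce the converse to uniqueness for a linear equation. They treat the Lagrangian formula for $u$ of class $C^{2,\epsilon}$, and not Equation~\eqref{e:lin}.

Their route to the Laplacian assumes four structural conditions on the noise. It computes the codifferential on one-forms and two-forms as in \cite{ELL99}, passes to vector fields by duality, and then verifies the conditions on the torus. Kunita's formula for pullbacks and the uniqueness theorem are quoted. Here Lemma~\ref{lem:rot} replaces the geometric part, and the two quoted results are proved in a few lines each. On the other hand, \eqref{e:rot} is special to the torus, whereas \cite{FaL18} covers other manifolds too.

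\subsection{Comparison with work on Lie transport noise}
Drivas and Holm \cite{DH20} and Drivas, Holm and Leahy \cite{DHL20} consider general smooth noise fields. They use the It\^o-Wentzell formula and arrive at a Navier-Stokes equation whose viscous term is a sum of double Lie derivatives. For Fourier noise in three dimensions, Flandoli and Luo \cite[Section~6]{FlL21} show that this sum is a multiple of the Laplacian. The first identity in Lemma~\ref{lem:rot} is thus known. Our contribution is its derivation from \eqref{e:rot}, which we have not seen elsewhere. The tested Stratonovich formulation and the lattice symmetry argument are standard and appear, for example, in \cite{FlL21}. Lifting a flow to its Jacobian is classical \cite{K90}.

\section{Conclusions}\label{sec:conc}
The equivalence between the mean field system and the Navier-Stokes equation comes down to the rotation formula~\eqref{e:rot}. It is used in three places:
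\begin{itemize}
\item
It identifies the It\^o correction of the momentum equation as $\eta\Delta$.
\item
It identifies the drift of a test field pulled back by the stochastic flow.
\item
It bounds the second moment of every solution, so that no moment hypothesis has to be added to the theorem.
\end{itemize}

\end{document}
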